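\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\rap}{\mathrm{RapDec}}

\begin{document}

\title[Local smoothing via light cones]{Local smoothing for wave equations via energy estimates on light cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

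\begin{abstract}
We give a short proof of the local smoothing estimates of Gan, He, Li and Wu for wave equations on compact Riemannian manifolds and Euclidean spaces of dimension $n\ge3$. For even $n$ it also gives the larger range obtained by X.~Wang. The main step bounds the size of a broad level set along a light cone. The proof needs no wave packet density, hairbrush estimate or iterated pigeonholing.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $(M,g)$ be flat $\R^n$ or a smooth compact Riemannian manifold of dimension $n$, and let $u$ solve
\[
(\partial_t^2-\Delta_g)u=0,\qquad u(\cdot,0)=f_0,\qquad \partial_tu(\cdot,0)=f_1 .
\]
For $2\le p<\infty$, the solution at a fixed time loses at most $s_p=(n-1)(\frac12-\frac1p)$ derivatives in $L^p$, by Peral \cite{Peral} and Seeger--Sogge--Stein \cite{SSS}. Sogge \cite{Sogge} found that integration in time recovers part of this loss. The problem is to determine when
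\begin{equation}\label{LS}
\|u\|_{L^p(M\times[1,2])}\lesssim \|f_0\|_{L^p_{s_p-\sigma}(M)}+\|f_1\|_{L^p_{s_p-1-\sigma}(M)}
\quad\text{for all }\sigma<1/p .
\end{equation}

\begin{conjecture}\label{conj1}
If $M=\R^n$, then \eqref{LS} holds for $p\ge 2+\frac2{n-1}$.
\end{conjecture}

Curved metrics behave worse. Examples of Minicozzi and Sogge \cite{MS} rule out \eqref{LS} on some manifolds when $p<p_n^+$, where $p_n^+=2+\frac8{3n-3}$ for odd $n$ and $p_n^+=2+\frac8{3n-2}$ for even $n$.

\begin{conjecture}\label{conj2}
If $M$ is compact, then \eqref{LS} holds for $p\ge p_n^+$.
\end{conjecture}

We give a new proof of the following theorem.

\begin{theorem}\label{main}
Let $n\ge3$. On $\R^n$ and on every compact Riemannian manifold of dimension $n$, the estimate \eqref{LS} holds for all $p\ge p_*(n)$, where
\[
p_*(n)=\begin{cases}2+\dfrac8{3n-3},& n\text{ odd},\\[2ex]
2+\dfrac8{3n-2-\frac4{n+1}},& n\text{ even}.\end{cases}
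\]
\end{theorem}

\begin{remark}
The exponents are not new. Gan, He, Li and Wu \cite[Theorem 1.3]{GHLW} proved the theorem for odd $n$, which settles Conjecture \ref{conj2} in those dimensions. For even $n$ they had the larger number $\frac{4(7n-2)}{3n^2+5n+14}$ in place of $\frac4{n+1}$, so Theorem \ref{main} contains their result. The even exponent above is due to X.~Wang \cite{XW}.
\end{remark}

The first sharp estimates of the form \eqref{LS} came from Wolff's decoupling inequality \cite{W00}. Bourgain and Demeter \cite{BD} reached $p\ge 2+\frac4{n-1}$ on $\R^n$, and Beltran, Hickman and Sogge \cite{BHS} carried this range to manifolds. In dimension two, the conjectures were proved by Guth--Wang--Zhang \cite{GWZ} and Gao--Liu--Miao--Xi \cite{GLMX}. OpenAI \cite{OAI} has announced a proof of Conjecture \ref{conj1} in all dimensions. That result concerns the flat metric only, and we do not use it.

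\subsection{Fourier integral operators}
Write $z=(x,t)\in\R^{n}\times\R$ and consider
\[
\cF f(z)=\int_{\R^n}e^{i\phi(z;\xi)}a(z;\xi)\widehat f(\xi)\,d\xi ,
\]
where $a$ is a symbol of order $0$ with compact support in $z$, and $\phi$ is smooth for $\xi\ne0$ and homogeneous of degree $1$ in $\xi$. On the conic support of $a$ we assume:

\smallskip
\noindent\textbf{(H1)} The matrix $\partial^2_{z\xi}\phi$ has rank $n$.

\smallskip
\noindent\textbf{(H2)} If $G(z;\xi_0)$ is a unit vector orthogonal to all $\partial_{\xi_j}\partial_z\phi(z;\xi_0)$, then $\partial^2_{\xi\xi}\langle\partial_z\phi(z;\xi),G(z;\xi_0)\rangle|_{\xi=\xi_0}$ has $n-1$ nonzero eigenvalues of one sign.

\begin{theorem}\label{FIO}
Under \textup{(H1)} and \textup{(H2)}, if $n\ge3$, $p\ge p_*(n)$ and $s>s_p-\frac1p$, then $\|\cF f\|_{L^p(\R^{n+1})}\lesssim\|f\|_{L^p_s(\R^n)}$.
\end{theorem}

Theorem \ref{FIO} implies Theorem \ref{main} by the standard parametrix for the wave equation; see \cite[\S3]{BHS} and \cite{BHS2}. On $\R^n$ one first localizes to unit cubes by finite speed of propagation.

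\subsection{Main ideas}
Following Wang and Wu \cite{WW}, the proof in \cite{GHLW} combines refined decoupling with a two-ends incidence estimate. It inducts on a mixed norm built from a wave packet density, and counts incidences with a hairbrush. An iterated pigeonholing algorithm makes the wave packets broad and two-ended at the same time. The closest work to ours is X.~Wang's simplification \cite{XW}, which obtains the required $L^2$ bound by covering the level set with transverse planks. It keeps the density, the hairbrush and a shorter form of the algorithm.

We remove these three ingredients. The planks through a point sweep out a light cone, and a wave that crosses a cone transversally has bounded $L^2$ norm on it. At a broad point, some large part of the wave is transverse to any given cone. Hence \emph{a light cone contains few points of a broad level set} (Lemma \ref{cone}). This one fact replaces both the hairbrush and the covering.

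The cone bound concerns only the level set of the original function. It therefore survives when wave packets are discarded, and the two-ends argument becomes a linear decomposition. We stop that decomposition at a scale determined by the height of the level set. The only information passed between scales is an $L^2$ bound and an $L^\infty$ bound for the individual caps, so no density is needed.

Several of our tools are borrowed. The assignment of a wave packet to its heaviest cube is Wolff's \cite{W01}. Energy estimates on light cones were used for bilinear restriction by Tao \cite{Tao}. The weighted form of the refined decoupling theorem of \cite{GIOW} appears, in other settings, in \cite{CIW} and \cite{CLPY}; we prove the version we need. The broad--narrow method is from \cite{BG,Guth}, and was applied to local smoothing in \cite{GLMX2,Sch}. Our rescaling follows \cite{BHS}.

Apart from standard facts about Fourier integral operators, we quote two results, both of which are also used in \cite{GHLW,XW}: decoupling for the circular cone \cite{BD} and, for even $n$ only, Schippa's $k$-broad estimate \cite{Sch}.

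\subsection{Structure of the paper}
Section \ref{s:sketch} explains the numerology. Section \ref{s:prelim} contains preliminaries, and Section \ref{s:geom} the geometric results, including the cone bound. The two-ends decomposition is in Section \ref{s:two}, and Section \ref{s:finish} completes the proof. The appendix treats decoupling.

\medskip
\noindent\textbf{Notation.}
We write $z=(x',x_n,t)$, and $t_z$ for the last coordinate of $z$. For $\xi=(\xi',\xi_n)$ we put $\om=\xi'/\xi_n$. The symbol $\nabla$ denotes the gradient in $\om$, and $h[\xi]=\xi_nh(\om)$ is the homogeneous extension of a function $h(\om)$. A function is $O_\infty(L)$ if it and each of its derivatives is $O(L)$.

\medskip
\noindent\textbf{Choice of parameters.}
Fix $0<\e<1$. The numbers $\la$ and $K$ are large powers of $2$ with $K\sim\la^\delta$, where $\delta$ is small in terms of $\e$ and $n$. Implicit constants may depend on $n,\e,\delta,\phi,a$, but the exponent in $K^{O(1)}$ depends only on $n$. We write $X\lessapprox Y$ for $X\lesssim\la^{C(n)\e}K^{C(n,\e)}Y$. Since $C(n,\e)$ does not depend on $\delta$, choosing $\delta$ last makes this loss $\la^{O(\e)}$. Every iteration below has at most $O(1/\delta)$ steps, so a constant loss per step is harmless. $\rap$ denotes a quantity that is $O_N(K^{-N})$ for every $N$. The letter $B$ always denotes a dyadic cube in $\R^{n+1}$ of side $K^2$.

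\section{A sketch of the proof for odd $n$}\label{s:sketch}

In this section we ignore tails and small powers. Let $u=e^{it\sqrt{-\Delta}}f$, where $|f|\le1$ and $f$ has frequencies of size $1$. Let $X$ be the set of unit cubes in a ball of radius $R$ on which $u$ is broad and of size $\alpha$. With $\gamma=\frac p2-1$ and $\Lambda=R^{n-1}\alpha^{-2}$, the goal is
\[
\alpha^2\#X\lessapprox\Lambda^\gamma\|f\|_2^2 .
\]

Consider a cube of side $r$. The energy entering it is at most $rR^{n-1}$, so a light cone in it contains at most $r\Lambda$ cubes of $X$. Decompose $u$ there into wave packets, which live on $1\times r^{1/2}\times\dots\times r^{1/2}\times r$ planks $T$. Each has energy $e_T\le R^{n-1}r^{-(n-1)/2}$.

We keep each wave packet only near the part of $T$ that contains most cubes of $X$. Let $N(T)$ count the cubes of $X$ in a discarded part. Two distant cubes in a plank determine the plank, and each lies on the light cone of the other. Summing over all cubes of side $r$, we get $\sum_TN(T)^2\lessapprox r\Lambda\#X$. By weighted decoupling and H\"older's inequality, the discarded parts contribute at most
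\[
\sum_TN(T)^{\frac2{n+1}}e_T\lessapprox\big(\alpha^2\#X\,\Lambda^2r^{-\frac{n-3}2}\big)^{\frac1{n+1}}\|f\|_2^{\frac{2n}{n+1}}
\]
to $\int_X|u|^2$. If they matter, then $\alpha^2\#X\lessapprox\Lambda^{2/n}r^{-(n-3)/(2n)}\|f\|_2^2$.

If they do not matter at any scale between $R$ and $r$, then different cubes of side $r$ are served by orthogonal parts of $f$. Conservation of energy then gives $\alpha^2\#X\lessapprox r\|f\|_2^2$. The two bounds agree when $r=\Lambda^{4/(3n-3)}$, which yields $\gamma=\frac4{3n-3}$.

\section{Preliminaries}\label{s:prelim}

\subsection{Reduction to a local estimate}
Let
\[
\cF^\la f(z)=\int e^{i\la\phi(z/\la;\xi)}a(z/\la;\xi)\widehat f(\xi)\,d\xi ,
\]
where $a$ now ranges over a bounded family of smooth functions, supported in a fixed compact subset of $\{\xi\neq0\}$ on which (H1) and (H2) hold. By Littlewood--Paley decomposition and scaling, Theorem \ref{FIO} follows from
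\begin{equation}\label{loc}
\|\cF^\la f\|_p\lesssim\la^{s_p+O(\e)}\|f\|_p,\qquad p\ge p_*(n).
\end{equation}
The kernel of $\cF^\la$ decays rapidly for $|y|\ge C\la$, so we may suppose that $f$ is supported in $\{|y|\le C\la\}$. From now on we put
\[
p=p_*(n),\qquad \gamma=\tfrac p2-1,\qquad q=\tfrac{2(n+1)}{n-1},
\]
so that $2<p\le q$. It suffices to prove
\begin{equation}\label{restr}
\|\cF^\la f\|_p^p\lessapprox\la^{(n-1)\gamma}\|f\|_2^2\qquad\text{when }\|f\|_\infty\le1 .
\end{equation}
Indeed, \eqref{restr} gives \eqref{loc} at $p_*(n)$ for characteristic functions. The standard bounds for $\cF^\la$ on $L^\infty$ and $L^2$ are $\la^{(n-1)/2}$ and $\la^{1/2}$; see \cite{SSS}. Real interpolation with the first gives \eqref{loc} for all larger exponents. Interpolating an exponent slightly above $p_*(n)$ with the second gives the endpoint.

\subsection{Quantitative conditions}
Let $\vp_0(z;\om)=x'\cdot\om+x_n+\frac12t|\om|^2$, and put
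\[
\A=\{\tfrac14\le\xi_n\le4,\ |\om|\le2\},\qquad \A_0=\{\tfrac12\le\xi_n\le2,\ |\om|\le1\}.
\]

\begin{definition}
A \emph{reduced phase} is a real function on $\R^{n+1}\times\{|\om|\le4\}$ of the form
\[
\vp(z;\om)=\vp_0(z;\om)+\cE(z;\om)+H(\om),\qquad \cE=O_\infty(K^{-2}),\quad H=O_\infty(K^2).
\]
We write $\vp^R(z;\om)=R\vp(z/R;\om)$. The associated operator at scale $R$ is
\[
Uf(z)=\int e^{i\vp^R[z;\xi]}\widehat f(\xi)\,d\xi .
\]
\end{definition}

\begin{proposition}\label{reduced}
Let $U$ have a reduced phase and scale $R_0=K^{-6}\la$. If $\widehat f$ is supported in $\A_0$, $\|f\|_\infty\le1$ and $\|f\|_2\le\la^n$, then
\[
\int_{|z|\le R_0}|Uf|^p\lessapprox R_0^{(n-1)\gamma}\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}[Proof that Proposition \ref{reduced} implies \eqref{restr}]
After a finite partition of unity and a linear change of $\xi$, the amplitude lives in a small product $Z\times\Xi$, with $\Xi$ near $e_n$. Expand it in a Fourier series in $\xi$; the exponentials only translate $f$. We may thus take $a=1$, restrict to $z/\la\in Z$, and suppose that $\widehat f$ is supported near $\Xi$.

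Put $s=K^{-2}$ and $\psi(z;\om)=\phi(z;\om,1)$. At a cost $K^{O(1)}$ we may restrict to $|z/\la-z_0|\le cs^3$ and $|\om-\om_0|\le cs$, where $c$ is a small constant. Choose the sign of $G=G(z_0;\om_0,1)$ so that $(G\cdot\partial_z)\nabla^2\psi(z_0;\om_0)$ is positive definite. A linear change of $\xi'$ makes this matrix the identity. By (H1),
\[
y'=\nabla\psi(z;\om_0)-\nabla\psi(z_0;\om_0),\quad y_n=\psi(z;\om_0)-\psi(z_0;\om_0),\quad y_{n+1}=G\cdot(z-z_0)
\]
are coordinates near $z_0$, and $\partial_{y_{n+1}}=G\cdot\partial_z$ at $z_0$. Taylor's formula gives
\[
\psi(z;\om_0+s\om)=\psi(z_0;\om_0+s\om)+y_n+sy'\cdot\om+s^2\rho(y;\om),
\]
with $\rho=O_\infty(1)$, $\rho(0;\om)=0$ and $\partial_{y_{n+1}}\rho(0;\om)=\frac12|\om|^2+O_\infty(s)$.

Substitute $y=(s^2x',s^3x_n,st)$. For $|(x,t)|\le10$, the last three terms become $s^3(\vp_0+\cE)$ with $\cE=O_\infty(s)$. We extend $\cE$ to all $(x,t)$ with a cutoff. The first term is an affine function of $\om$ plus $s^3H(\om)$, with $H=O_\infty(s^{-1})$. The affine function translates $f$, and the substitution in $\om$ composes $f$ with a linear map. We arrive at a reduced phase at scale $s^3\la=R_0$, and all Jacobians are of size $K^{O(1)}$.
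\end{proof}

In what follows $U$ has a reduced phase and a dyadic scale $R\in[K^{10},\la]$, unless stated otherwise. The geometry is encoded in the functions
\[
\Delta_{z,w}(\om)=\vp^R(z;\om)-\vp^R(w;\om)=\vp_0(z-w;\om)+O_\infty(K^{-2}|z-w|).
\]
From this formula, $\Delta_{z,w}=O_\infty(|z-w|)$, and for every $\om$,
\begin{equation}\label{size}
|z-w|\sim|\Delta_{z,w}(\om)|+|\nabla\Delta_{z,w}(\om)|+|t_z-t_w| .
\end{equation}
Also $\nabla^2\Delta_{z,w}=(t_z-t_w)I+O(K^{-2}|z-w|)$. Hence, if $t_z\ge t_w$,
\begin{equation}\label{convex}
\begin{gathered}
|\Delta_{z,w}|+|\nabla\Delta_{z,w}|\lesssim K^{-1}|z-w|\ \text{ at one }\om\\
\Longrightarrow\quad\nabla^2\Delta_{z,w}\gtrsim|z-w|\,I\ \text{ at every }\om .
\end{gathered}
\end{equation}

\subsection{Caps and kernels}
The \emph{cap} with center $\om_0$ and radius $s$ is $\{\frac14\le\xi_n\le4,\ |\om-\om_0|\le s\}$. We identify it with the corresponding ball in $\om$. A symbol $m$ is \emph{adapted} to it if $m(\eta_n\om_0+s\eta',\eta_n)$ is $O_\infty(1)$ and supported in $\{\frac15\le\eta_n\le5,\ |\eta'|\le3\eta_n\}$.

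For $s\le1/K$, let $\Theta_s$ be the family of caps $\theta$ of radius $s$ with centers $\om_\theta\in\frac sn\Z^{n-1}$, $|\om_\theta|\le3$. Let $\psi_\theta(\om)\ge0$ be a smooth partition of unity on $\A$ at scale $s$, with $\psi_\theta$ supported in $|\om-\om_\theta|\le s/2$. The letter $\tau$ always denotes a cap of $\Theta_{1/K}$ that meets $\A_0$. Fix a bump $\beta$ that equals $1$ on $[\frac12,2]$ and is supported in $[\frac13,3]$, and put $f_\tau=\beta(D_n)\psi_\tau(D)f$.

\begin{lemma}\label{kernel}
Let $s\le1\le L$. Let $m$ be adapted to the cap with center $\om_0$ and radius $s$, and let $h$ be real with $\nabla^2h=O_\infty(Ls^{-2})$. Then for every $N$,
\[
\Big|\int e^{ih[\xi]}m(\xi)\,d\xi\Big|\lesssim_N s^{n-1}\Big(1+\frac{|h(\om_0)|+s|\nabla h(\om_0)|}L\Big)^{-N}.
\]
Consequently $m(D)e^{ih[D]}$ has norm $O(L^n)$ on $L^\infty$.
\end{lemma}

\begin{proof}
With $\xi=(\eta_n\om_0+s\eta',\eta_n)$, the phase is $\eta_nh(\om_0)+s\eta'\cdot\nabla h(\om_0)+O_\infty(L)$. Integrate by parts in $\eta$. For the last claim, apply the bound to $h+y'\cdot\om+y_n$ and integrate in $y$.
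\end{proof}

If $|t_z|\lesssim R$, then $\nabla^2\vp^R(z;\cdot)=O_\infty(K^2R)$. So for $\theta\in\Theta_{R^{-1/2}}$,
\begin{equation}\label{sup}
\|e^{i\vp^R[z;D]}\psi_\theta(D)f_\tau\|_\infty\lesssim K^{2n}\|f\|_\infty,\qquad
|Uf_\tau(z)|\lesssim K^{2n}R^{\frac{n-1}2}\|f\|_\infty .
\end{equation}
The second bound follows from the first by summing over $\theta$.

\subsection{Wave packet decomposition}
Let $Q$ be a dyadic cube with center $z_Q$ and side $r\in[K^{10},R]$. Put $s=r^{-1/2}$ and $V_Q=e^{i\vp^R[z_Q;D]}$. For $\theta\in\Theta_s$, define maps into $\R^n$ by
\[
\ell_\theta(y)=(sy',\,y'\cdot\om_\theta+y_n),\qquad
\pi_\theta(z)=\big(s\nabla\Delta_{z,z_Q}(\om_\theta),\,\Delta_{z,z_Q}(\om_\theta)\big).
\]
The \emph{planks of $Q$} are the following sets, labeled by $\theta\in\Theta_s$ and $v\in K\Z^n$:
\[
T=T(\theta,v)=\{z\in2Q:\ |\pi_\theta(z)-v|\le K^3\}.
\]

Fix a Schwartz function $\chi\ge0$ on $\R^n$ whose integer translates sum to $1$ and whose Fourier support lies in the unit ball. Let $\widehat g$ be supported in $\A$, at distance $\gtrsim1$ from its boundary. With $g_\theta=\psi_\theta(D)g$ and $\chi_T=\chi((\ell_\theta-v)/K)$, define
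\[
g_T=V_Q^{-1}(\chi_T\cdot V_Qg_\theta),\qquad e_T=\int\chi_T|V_Qg_\theta|^2,\qquad \cN_Q(g)=\max_\theta\|V_Qg_\theta\|_\infty .
\]

\begin{lemma}\label{wp}
We have $g=\sum_Tg_T$. Moreover, for any set $\mathbb S$ of planks of $Q$:
\begin{enumerate}[\rm(a)]
\item $\widehat{g_T}$ is supported in $\theta$. Its support is within $O(1/K)$ in $\xi_n$, and $O(s/K)$ in $\om$, of the support of $\widehat g$.
\item $\|\sum_{T\in\mathbb S}g_T\|_2^2\lesssim\sum_{T\in\mathbb S}e_T\lesssim\|g\|_2^2$, and $e_T\lesssim K^nr^{\frac{n-1}2}\cN_Q(g)^2$.
\item $|Ug_T|^2\lesssim r^{-\frac{n-1}2}e_T$. For $z\in2Q$, the sum of $|Ug_{T(\theta,v)}(z)|$ over all $(\theta,v)$ with $|\pi_\theta(z)-v|\ge K^2$ is at most $\rap\|g\|_2$.
\item If $Q'\subset Q$ has side $r/K\ge K^{10}$, then $\cN_{Q'}(\sum_{T\in\mathbb S}g_T)\lesssim K^{\frac{n-1}2}\cN_Q(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Fourier support of $\chi_T$ lies in $\{K^{-1}(\eta_n\om_\theta+s\eta',\eta_n):|\eta|\le1\}$, which gives (a).

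For (b), use the bounded overlap of the caps. For fixed $\theta$, any subsum of the $\chi_T$ lies in $[0,1]$ and so dominates its square. Also $\int\chi_T\sim K^ns^{1-n}$.

The first bound in (c) is Cauchy--Schwarz in $\xi$. For the second, let $m_\theta$ be adapted to $\theta$ and equal to $1$ on $\theta$. Then
\[
Ug_T(z)=\int\kappa_\theta(z,y)\,\chi_T(y)V_Qg_\theta(y)\,dy,\qquad \kappa_\theta(z,y)=\int e^{i(\Delta_{z,z_Q}[\xi]-y\cdot\xi)}m_\theta(\xi)\,d\xi .
\]
Lemma \ref{kernel} with $L=1$ gives $|\kappa_\theta(z,y)|\lesssim_Ns^{n-1}(1+|\pi_\theta(z)-\ell_\theta(y)|)^{-N}$. The claim follows, because $\chi_T(y)$ decays rapidly once $|\ell_\theta(y)-v|>K$.

For (d), let $\theta'$ be a cap of radius $(r/K)^{-1/2}$. Then
\[
V_{Q'}\psi_{\theta'}(D)\sum_{T\in\mathbb S}g_T=\sum_\theta(\psi_{\theta'}m_\theta)(D)\,e^{i\Delta_{z_{Q'},z_Q}[D]}\Big(V_Qg_\theta\sum_{v:\,T(\theta,v)\in\mathbb S}\chi_{T(\theta,v)}\Big).
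\]
There are $O(K^{\frac{n-1}2})$ nonzero terms. Each is $O(\cN_Q(g))$ by Lemma \ref{kernel} with $L=1$.
\end{proof}

\subsection{Some $L^2$ results}
The first lemma locates the data that can reach a cube.

\begin{lemma}\label{shadow}
Let $Q$ be a cube with center $z_Q=(x_Q,t_Q)$ and side $r\in[K^{10},R]$, where $|t_Q|\lesssim R$. There is a set $E_Q\subset\{|y-x_Q|\lesssim K^4R\}$ with $|E_Q|\lesssim K^{O(1)}rR^{n-1}$ such that, for all $f$ and $\tau$,
\[
|Uf_\tau-U(f1_{E_Q})_\tau|\le\rap\|f\|_2\quad\text{on }2Q.
\]
\end{lemma}

\begin{proof}
Put $s=\min(K^{-1},(r/R)^{1/2})$. Let $E_Q$ be the union, over $\theta\in\Theta_s$, of the sets
\[
\{y:\ |\vp^R(z_Q;\om_\theta)-y'\cdot\om_\theta-y_n|+s|\nabla\vp^R(z_Q;\om_\theta)-y'|\le K^3r\}.
\]
Its measure is $\lesssim(K^3r)^ns^{-2(n-1)}\lesssim K^{O(1)}rR^{n-1}$. Replacing $z_Q$ by any $z\in2Q$ changes the expression in braces by $O(r)$. Split the kernel of $f\mapsto Uf_\tau(z)$ with the $\psi_\theta$, and apply Lemma \ref{kernel} with $L=K^2r$. It follows that the kernel has $L^2$ norm $\rap$ outside $E_Q$.
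\end{proof}

The second is an energy estimate on sets that no ray of the wave meets twice.

\begin{lemma}\label{sample}
Let $m$ be adapted to $\A$, viewed as a cap of radius $1$ with an enlarged support, or to a cap $\tau$. Let $Z$ be a finite set with at most one point in each cube $B$. Suppose that
\[
|\Delta_{z,w}(\om)|+|\nabla\Delta_{z,w}(\om)|\ge K^{-3}|z-w|
\]
on the support of $m$, for all $z,w\in Z$ with $|z-w|\ge K^{10}$. Then
\[
\sum_{z\in Z}|U(m(D)g)(z)|^2\lesssim K^{O(1)}\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
It suffices to bound the norm of the matrix with entries $\int e^{i\Delta_{z,w}[\xi]}|m|^2d\xi$. All entries are $O(1)$. If $|z-w|\ge K^{10}$, the phase has $\xi$-gradient $\gtrsim K^{-3}|z-w|$, and its higher derivatives are $O(|z-w|)$. Each integration by parts therefore gains $K^6/|z-w|$. Schur's test finishes the proof.
\end{proof}

By \eqref{size}, the hypothesis holds for all $\om$ when $Z$ lies in a horizontal layer of height $K^2$. Summing over layers, we find for $\widehat g$ supported in $\A$ that
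\begin{equation}\label{energy}
\sum_{B\subset S}\|Ug\|_{L^\infty(B)}^2\lesssim K^{O(1)}r\|g\|_2^2
\quad\text{for every horizontal slab $S$ of height $r$.}
\end{equation}

\subsection{Broad norm}
Put $k=3$ if $n$ is odd, and $k=\frac{n+4}2$ if $n$ is even. Let $G(z;\om)$ be the unit vector of (H2) for the phase $\vp^R[z;\xi]$. Up to sign, it is within $O(K^{-2})$ of the direction of $(-\om,\frac12|\om|^2,1)$. Given a cube $B$ with center $z_B$ and a subspace $V\subset\R^{n+1}$, write $\tau\in V$ if $G(z_B;\om)$ makes an angle at most $K^{-2}$ with $V$ for some $\om\in\tau$. For a family of functions $u_\tau$, define
\[
\Br_B(u_\tau)=\min_{V_1,\dots,V_A}\ \max_{\tau\notin V_1,\dots,V_A}\|u_\tau\|_{L^\infty(B)} .
\]
The $V_i$ range over subspaces of dimension $k-1$, an empty maximum is $0$, and $A$ is a large constant depending on $n$ and $\e$. Clearly
\begin{equation}\label{lip}
|\Br_B(u_\tau)-\Br_B(u'_\tau)|\le\max_\tau\|u_\tau-u'_\tau\|_{L^\infty(B)} .
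\end{equation}
Any $A$ given caps can be excluded by a choice of the $V_i$. Hence, for every $\om_*$,
\begin{equation}\label{avoid}
\|u_\tau\|_{L^\infty(B)}\ge\Br_B(u_\tau)\quad\text{for some $\tau$ with }\operatorname{dist}(\tau,\om_*)\ge1/K .
\end{equation}

The following theorem is needed only for even $n$.

\begin{theorem}[{\cite[Theorem 1.2]{Sch}}]\label{kbroad}
Let $\bar p=\frac{2(n+k+1)}{n+k-1}$. There are constants $A,N,C,c>0$, depending on $n$ and $\e$, with the following property. If $\|\cE\|_{C^N}\le c$, $Q$ is a cube of side $R$, and $\widehat{g_\tau}$ is supported in $\tau$, then
\[
\sum_{B\subset Q}\ \min_{V_1,\dots,V_A}\ \max_{\tau\notin V_1,\dots,V_A}\|Ug_\tau\|_{L^{\bar p}(2B)}^{\bar p}\lesssim(K^CR^\e)^{\bar p}\Big(\sum_\tau\|g_\tau\|_2^2\Big)^{\bar p/2}.
\]
\end{theorem}

In \cite{Sch} the amplitude lives on a small ball times a small sector, and the $g_\tau$ are the pieces of one function. To get the form above, cut into $O(1)$ parts, move each by a translation and a linear symmetry of $\vp_0$, and multiply $K$ and $A$ by constants. The term $H$ is absorbed into $\widehat{g_\tau}$. Combining the theorem with the Bernstein inequality \eqref{bern}, we get
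\begin{equation}\label{kb}
\sum_{B\subset Q}\Br_B(Ug_\tau)^{\bar p}\lessapprox\Big(\sum_\tau\|g_\tau\|_2^2\Big)^{\bar p/2}.
\end{equation}

\section{Some geometric results}\label{s:geom}

\subsection{Lorentz rescaling}
For $|\om_0|+4s\le4$, put $\bar\vp=\vp_0+\cE$ and
\[
\Phi_{\om_0,s}(z)=\big(s\nabla\bar\vp^R(z;\om_0),\ \bar\vp^R(z;\om_0),\ s^2t\big).
\]

\begin{lemma}\label{lorentz}
The map $\Phi=\Phi_{\om_0,s}$ is a diffeomorphism of $\R^{n+1}$ with Jacobian $\sim s^{n+1}$. There is an operator $\widetilde U$, with a reduced phase and scale $s^2R$, such that
\[
Uf=(\widetilde U\widetilde f)\circ\Phi
\]
whenever $\widehat f$ is supported in the cap with center $\om_0$ and radius $2s$. Here $\widetilde f$ is $f$ composed with an affine map, $\|\widetilde f\|_2^2=s^{n-1}\|f\|_2^2$, and the frequency $\eta$ of $\widetilde f$ corresponds to the frequency $(\eta_n\om_0+s\eta',\eta_n)$ of $f$.
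\end{lemma}

\begin{proof}
The map $\Psi(z)=(\nabla\bar\vp(z;\om_0),\bar\vp(z;\om_0),t)$ is a bounded linear map of determinant $1$, plus $O_\infty(K^{-2})$. It is therefore a diffeomorphism, and the derivatives of $\Psi^{-1}$ are bounded. By Taylor's formula,
\[
\vp(z;\om_0+s\om)=\bar\vp(z;\om_0)+s\om\cdot\nabla\bar\vp(z;\om_0)+s^2\big(\tfrac12t|\om|^2+\cE_1(z;\om)+H_1(\om)\big)+l(\om),
\]
where $\cE_1=O_\infty(K^{-2})$, $H_1=O_\infty(K^2)$, and $l$ is affine. Define the reduced phase
\[
\widetilde\vp(z;\om)=\vp_0(z;\om)+\cE_1\big(\Psi^{-1}(sx',s^2x_n,t);\om\big)+H_1(\om).
\]
Then $\vp^R(z;\om_0+s\om)=\widetilde\vp^{\,s^2R}(\Phi(z);\om)+Rl(\om)$. Now change variables from $\xi$ to $\eta$; the term $Rl$ acts as a translation.
\end{proof}

We never compose more than two such rescalings, so all reduced phases that occur obey uniform bounds. Note that $|\Phi_{\om_0,s}(z)-\Phi_{\om_0,s}(w)|$ is comparable to
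\[
d_{\om_0,s}(z,w)=|\Delta_{z,w}(\om_0)|+s|\nabla\Delta_{z,w}(\om_0)|+s^2|t_z-t_w| .
\]
By \eqref{size} and Taylor's formula,
\begin{equation}\label{metric}
s^2|z-w|\lesssim d_{\om_0,s}(z,w),\qquad d_{\om_1,s_1}\lesssim d_{\om_0,s}\quad\text{if }s_1\le s,\ |\om_1-\om_0|\lesssim s .
\end{equation}

\subsection{Caps near a subspace}
The following count is standard.

\begin{lemma}\label{count}
If $\dim V=k-1$, then $\#\{\tau:\tau\in V\}\lesssim K^{k-3}$.
\end{lemma}

\begin{proof}
A fixed rotation takes $(-\om,\frac12|\om|^2,1)$ to a multiple of $(\nu(\om),1)$, where $\nu$ is a bi-Lipschitz map into the unit sphere of $\R^n$. After this rotation, let $P=\{v:(v,1)\in V\}$. If $\tau\in V$, then $P$ is an affine subspace of dimension $k-2$, and $\nu(\om)$ is within $O(K^{-2})$ of some $v\in P$ for some $\om\in\tau$. Let $v_0$ be the point of $P$ nearest the origin. Then $|v-v_0|^2=1-|v_0|^2+O(K^{-2})$. So $v$ is within $O(1/K)$ of a fixed sphere of dimension $k-3$ and radius at most $1$, which may be a point.
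\end{proof}

\subsection{Light cones}\label{s:cones}
From here to the end of Section \ref{s:broad}, we fix $f$ with $\|f\|_\infty\le1$ and $0<\|f\|_2\le\la^n$, and a height $\alpha\ge\la^{-2n}\|f\|_2$. Thus errors of size $\rap\|f\|_2$ are much smaller than $\alpha$. Put
\[
\Omega=\{|x|\lesssim\la,\ |t|\lesssim R\},\qquad X=\{B\subset\Omega:\Br_B(Uf_\tau)\ge\alpha\},\qquad \Lambda=R^{n-1}\alpha^{-2}.
\]
We write $X_Q$ for the set of cubes of $X$ contained in $Q$.

Let $Q$ be a dyadic cube of side $r\in[K^{10},R]$, and let $w\in Q$. A cube $B\subset Q$ is \emph{linked} to $w$ if $\operatorname{dist}(B,w)\ge r/K$ and some plank of $Q$ contains both $B$ and $w$. The linked cubes lie near the light cone with vertex $w$. The next lemma is the key to the proof.

\begin{lemma}\label{cone}
\textup{(a)} If $B$ is linked to $w$, then $\lesssim K^{O(1)}$ planks of $Q$ contain $B$ and $w$.

\textup{(b)} The number of cubes of $X_Q$ linked to $w$ is $\lesssim K^{O(1)}r\Lambda$.
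\end{lemma}

\begin{proof}
Suppose that $z,w\in T(\theta,v)$ and $|z-w|\ge r/K$. Then
\begin{equation}\label{link}
|\Delta_{z,w}(\om_\theta)|\le2K^3,\qquad|\nabla\Delta_{z,w}(\om_\theta)|\le2K^3r^{1/2}.
\end{equation}
Since $r\ge K^{10}$, \eqref{convex} gives $\pm\nabla^2\Delta_{z,w}\gtrsim(r/K)I$, with the sign of $t_z-t_w$. So \eqref{link} confines $\om_\theta$ to a ball of radius $O(K^4r^{-1/2})$. There are $K^{O(1)}$ choices of $\theta$, and $K^{O(1)}$ choices of $v$ for each. This proves (a).

For each $B\in X_Q$ linked to $w$, choose a plank $T(\theta,v)$ that contains $B$ and $w$. By \eqref{avoid}, there are a cap $\tau$ with $\operatorname{dist}(\tau,\om_\theta)\ge1/K$ and a point $z\in B$ with $|Uf_\tau(z)|\ge\alpha/2$. Put $\om_z=\om_\theta$. It suffices to count the set $Z$ of those points $z$ that have a given $\tau$ and a given sign of $t_z-t_w$. We treat $t_z>t_w$; the other case follows by reversing all signs. By \eqref{link} and convexity, every $z\in Z$ satisfies
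\begin{equation}\label{min}
\Delta_{z,w}(\om_z)\le2K^3,\qquad \Delta_{z,w}(\om)\ge-O(K^7)\quad\text{for all }\om .
\end{equation}

We check that $Z$ satisfies the hypothesis of Lemma \ref{sample} on $\tau$. Let $z,z'\in Z$ with $t_z\ge t_{z'}$, and suppose that
\[
|\Delta_{z,z'}(\om)|+|\nabla\Delta_{z,z'}(\om)|<K^{-3}|z-z'|\quad\text{for some }\om\in\tau .
\]
By \eqref{convex}, $\nabla^2\Delta_{z,z'}\gtrsim|z-z'|I$. Since $|\om_z-\om|\ge1/K$, Taylor's formula and \eqref{min} give
\[
K^{-2}|z-z'|\lesssim\Delta_{z,z'}(\om_z)=\Delta_{z,w}(\om_z)-\Delta_{z',w}(\om_z)\lesssim K^7 .
\]
Thus $|z-z'|<K^{10}$, as required. Lemmas \ref{shadow} and \ref{sample} now yield
\[
\alpha^2\#Z\lesssim\sum_{z\in Z}|U(f1_{E_Q})_\tau(z)|^2\lesssim K^{O(1)}|E_Q|\lesssim K^{O(1)}rR^{n-1}.\qedhere
\]
\end{proof}

\section{The two-ends reduction}\label{s:two}

We show that, on $X$, different small cubes can be served by almost orthogonal parts of $f$.

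\begin{proposition}\label{two}
Let $r=RK^{-J}\ge K^{10}$, where $J\ge0$ is an integer. For each $\tau$ and each dyadic cube $Q$ of side $r$ with $X_Q\ne\emptyset$, there is a function $f_{\tau,Q}$ with Fourier support in $\tau$, such that $\sum_Q\|f_{\tau,Q}\|_2^2\lessapprox\|f\|_2^2$ and
\begin{equation}\label{err}
\begin{split}
\sum_Q\sum_{B\in X_Q}&\|Uf_\tau-Uf_{\tau,Q}\|_{L^\infty(B)}^2\\
&\lessapprox\big(\alpha^2\#X\,\Lambda^2r^{-\frac{n-3}2}\big)^{\frac1{n+1}}\|f\|_2^{\frac{2n}{n+1}}+\rap\|f\|_2^2 .
\end{split}
\end{equation}
If $J=0$, the first term on the right can be omitted.
\end{proposition}

\begin{proof}
Fix $\tau$ and drop it from the notation $f_{\tau,Q}$.

\smallskip
\emph{Step 1: Construction.}
If $Q$ has side $R$, let $f_Q=(f1_{E_Q})_\tau$. By Lemma \ref{shadow}, $|Uf_\tau-Uf_Q|\le\rap\|f\|_2$ on $Q$, and these sets $E_Q$ overlap at most $K^{O(1)}$ times.

Suppose that $f_Q$ has been defined for a cube $Q$ of side $\rho>r$. Decompose it into wave packets $f_{Q,T}$ in $Q$, with energies $e_T$. For each dyadic cube $Q'\subset Q$ of side $\rho/K$, put
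\[
N(T,Q')=\#\{B\in X_{Q'}:B\subset T\}.
\]
Let $Q_T$ be a cube $Q'$ that maximizes $N(T,Q')$. Write $T\sim Q'$ if $Q'$ equals or touches $Q_T$, and define
\[
f_{Q'}=\sum_{T\sim Q'}f_{Q,T}.
\]

Each $T$ is related to at most $3^{n+1}$ cubes. So by Lemma \ref{wp}(b), at every scale $\rho$,
\begin{equation}\label{orth}
\sum_Q\|f_Q\|_2^2\lessapprox\|f\|_2^2 .
\end{equation}
By Lemma \ref{wp}(a), the Fourier supports stay in $\tau$, with $\xi_n$ within $O(1/K)$ of $[\frac13,3]$. By \eqref{sup} and Lemma \ref{wp}(d), $\cN_Q(f_Q)\lesssim K^{2n}(R/\rho)^{\frac{n-1}2}$. Hence
\begin{equation}\label{eT}
e_T\lessapprox R^{n-1}\rho^{-\frac{n-1}2}=\alpha^2\Lambda\rho^{-\frac{n-1}2}.
\end{equation}

\smallskip
\emph{Step 2: Incidences.}
If $T\not\sim Q'$, then $\operatorname{dist}(Q',Q_T)\ge\rho/K$, and
\[
N(T,Q')^2\le N(T,Q_T)\,N(T,Q').
\]
The right side counts the pairs $(B,B')\in X_{Q_T}\times X_{Q'}$ contained in $T$. In each such pair, $B'$ is linked to the center of $B$. By Lemma \ref{cone}, there are $\lessapprox\rho\Lambda\#X_Q$ linked pairs in $Q$, and each lies in $\lessapprox1$ planks. Therefore
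\begin{equation}\label{inc}
\sum_{Q'}\sum_{T\not\sim Q'}N(T,Q')^2\lessapprox\rho\Lambda\,\#X_Q .
\end{equation}

\smallskip
\emph{Step 3: The discarded wave packets.}
We have $f_Q-f_{Q'}=\sum_{T\not\sim Q'}f_{Q,T}$. Apply the weighted decoupling inequality, Theorem \ref{wdec}, with $Y=X_{Q'}$. Below, $\sum^*$ runs over all $Q$ of side $\rho$, all $Q'\subset Q$, and all planks $T\not\sim Q'$ of $Q$. Up to $\rap\|f\|_2^2$,
\begin{align*}
\sum_{Q,Q'}\sum_{B\in X_{Q'}}\|Uf_Q-Uf_{Q'}\|_{L^\infty(B)}^2
&\lessapprox\sum\nolimits^*N(T,Q')^{\frac2{n+1}}e_T\\
&\le\Big(\sum\nolimits^*N(T,Q')^2e_T\Big)^{\frac1{n+1}}\Big(\sum\nolimits^*e_T\Big)^{\frac n{n+1}}\\
&\lessapprox\big(\alpha^2\#X\,\Lambda^2\rho^{-\frac{n-3}2}\big)^{\frac1{n+1}}\|f\|_2^{\frac{2n}{n+1}} .
\end{align*}
The last line uses \eqref{orth}, \eqref{eT} and \eqref{inc}. Since $n\ge3$ and $\rho>r$, we may replace $\rho$ by $r$. Summing over the $J$ scales gives \eqref{err}.
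\end{proof}

\section{Finishing the proof}\label{s:finish}

\subsection{The broad case}\label{s:broad}

\begin{proposition}\label{broad}
If $\|f\|_\infty\le1$ and $\|f\|_2\le\la^n$, then
\[
\sum_{B\subset\Omega}\Br_B(Uf_\tau)^p\lessapprox R^{(n-1)\gamma}\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
Always $\Br_B(Uf_\tau)\lesssim\|f\|_2$, and the cubes with $\Br_B(Uf_\tau)\le\la^{-2n}\|f\|_2$ contribute $O(\|f\|_2^2)$. This leaves $O(\log\la)$ dyadic heights $\alpha$. In the notation of Section \ref{s:cones}, it is enough to prove
\begin{equation}\label{goal}
\alpha^2\#X\lessapprox\Lambda^\gamma\|f\|_2^2 .
\end{equation}
We may assume $X\neq\emptyset$. Then $\Lambda\gtrapprox1$ by \eqref{sup}. Note that
\[
\gamma=\frac4{3n-3}\ \ (n\text{ odd}),\qquad \gamma=\frac{4(n+1)}{3n^2+n-6}\ \ (n\text{ even}).
\]
Put $b=\gamma$ for odd $n$, and $b=\frac{4(n+2)}{3n^2+n-6}$ for even $n$. In both cases,
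\begin{equation}\label{num}
\frac2n-\frac{n-3}{2n}\,b=\gamma .
\end{equation}
Let $r=RK^{-J}$, with $J\ge0$ as large as possible subject to $r\ge\max(K^{10},\Lambda^b)$. If no such $J$ exists, take $J=0$. Then $r\lessapprox\Lambda^b$, and $r\ge\Lambda^b$ whenever $J\ge1$.

Apply Proposition \ref{two}. Let $X'$ be the set of $B\in X$ such that
\[
\|Uf_\tau-Uf_{\tau,Q}\|_{L^\infty(B)}\le\alpha/2\quad\text{for all }\tau,
\]
where $Q$ is the cube of side $r$ containing $B$.

Suppose first that $\#X'\le\frac12\#X$. Summing \eqref{err} over $\tau$, we see that $\alpha^2\#X$ is $\lessapprox$ the right side of \eqref{err}. The $\rap$ term can be absorbed, so $J\ge1$ and
\[
\alpha^2\#X\lessapprox\Lambda^{\frac2n}r^{-\frac{n-3}{2n}}\|f\|_2^2\le\Lambda^\gamma\|f\|_2^2
\]
by \eqref{num}. This is \eqref{goal}.

Now suppose that $\#X'>\frac12\#X$. By \eqref{lip}, $\Br_B(Uf_{\tau,Q})\ge\alpha/2$ for $B\in X'_Q$. Put $W_Q=\sum_\tau\|f_{\tau,Q}\|_2^2$. Since $\sum_QW_Q\lessapprox\|f\|_2^2$, it remains to show that
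\begin{equation}\label{last}
\alpha^2\#X'_Q\lessapprox\Lambda^\gamma W_Q .
\end{equation}

\smallskip
\emph{Odd $n$.} The energy estimate \eqref{energy} gives $\alpha^2\#X'_Q\lessapprox rW_Q$, and $r\lessapprox\Lambda^\gamma$.

\smallskip
\emph{Even $n$.} Here $\frac{\bar p}2-1=\frac4{3n+2}$. Apply \eqref{kb} twice, to the family $f_{\tau,Q}$ and to the family $(f1_{E_Q})_\tau$ of Lemma \ref{shadow}. Both have broad norm at least $\alpha/2$ on each cube of $X'_Q$, so
\[
\alpha^{\bar p}\#X'_Q\lessapprox\min(W_Q,\,rR^{n-1})^{\bar p/2}\le W_Q\,(rR^{n-1})^{\frac4{3n+2}} .
\]
Thus $\alpha^2\#X'_Q\lessapprox(r\Lambda)^{\frac4{3n+2}}W_Q$. This gives \eqref{last}, because $\frac{4(1+b)}{3n+2}=\gamma$.
\end{proof}

\subsection{The narrow case}

\begin{proof}[Proof of Proposition \ref{reduced}]
Let $R_j=K^{-2j}R_0$, and choose $J$ with $K^{10}\le R_J<K^{12}$. For $0\le j\le J$, let $M_j$ be the best constant in
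\[
\int_{|z|\le(j+1)R_0}|Ug|^p\le M_j\|g\|_2^2 .
\]
Here $g$ ranges over functions with $\|g\|_\infty\le1$ and $\|g\|_2\le\la^n$, whose Fourier support lies in $\A_0$ and in some cap of radius $K^{-j}$. For $j=0$ we center this cap at the origin. We must show that $M_0\lessapprox R_0^{(n-1)\gamma}$.

Rescale such a $g$ by Lemma \ref{lorentz} with $s=K^{-j}$. The new scale is $R_j$, the domain is mapped into $\{|x|\lesssim\la,\ |t|\lesssim R_j\}$, and $\widetilde g=\sum_\tau\widetilde g_\tau$. Undoing the rescaling multiplies integrals by $\sim s^{-(n+1)}$, while $\|\widetilde g\|_2^2=s^{n-1}\|g\|_2^2$. The net factor is $s^{-2}=K^{2j}$. For $j=J$, the bounds \eqref{sup} and \eqref{energy} give $M_J\lessapprox K^{2J}$.

Let $j<J$. For each cube $B$ meeting the rescaled domain, take subspaces $V_i$ that attain $\Br_B(\widetilde U\widetilde g_\tau)$. By Lemma \ref{count}, only $O(K^{k-3})$ caps belong to some $V_i$. We apply Lemma \ref{dec} and H\"older's inequality to these caps, and the triangle inequality to the others. Up to $\rap\|g\|_2^2$,
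\[
\int_B|\widetilde U\widetilde g|^p\lesssim K^{O(1)}\Br_B(\widetilde U\widetilde g_\tau)^p+K^{(k-3)\gamma+p\e}\sum_\tau\int_{2B}|\widetilde U\widetilde g_\tau|^p .
\]

Sum over $B$. Proposition \ref{broad} controls the first term. In the second, undo the rescaling. By \eqref{metric}, the preimages of the cubes $2B$ lie in $\{|z|\le(j+2)R_0\}$. Each $\widetilde g_\tau$ becomes a function $g_\tau$ with Fourier support in $\A_0$ and in a cap of radius $K^{-j-1}$. Moreover $\|g_\tau\|_\infty\lesssim1$ and $\sum_\tau\|g_\tau\|_2^2\lesssim\|g\|_2^2$. Hence, for some $L\lessapprox1$,
\[
M_j\le LK^{2j}R_j^{(n-1)\gamma}+CK^{(k-3)\gamma+p\e}M_{j+1}.
\]
Iterating, we obtain
\[
M_0\lessapprox R_0^{(n-1)\gamma}\sum_{j\le J}K^{j(2-(2n+1-k)\gamma)} .
\]
For odd $n$ we have $(2n+1-k)\gamma=\frac83$. For even $n$ it equals $\frac{3n-2}2\gamma$, which exceeds $2$. So the sum is bounded. This proves Proposition \ref{reduced}, and with it Theorems \ref{FIO} and \ref{main}.
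\end{proof}

\begin{remark}
The argument for odd $n$ does not use parity. It gives $p\ge2+\frac8{3n-3}$ for every $n\ge3$ without Theorem \ref{kbroad}. This already covers the range of \cite{GHLW} for $n=4$ and $n=6$.
\end{remark}

\appendix
\section{Decoupling inequalities}

The map $\Sigma(\xi)=(\xi,|\xi'|^2/2\xi_n)$ parametrizes part of a rotated circular cone.

\begin{theorem}[{\cite[Theorem 1.2]{BD}}]\label{BDthm}
Let $\sigma_i$ be caps of radius $O(s)$ whose centers are bounded and $\gtrsim s$ separated. If $\widehat{F_i}$ is supported within $O(s^2)$ of $\Sigma(\sigma_i)$, then for $2\le p_1\le q$ and $\kappa>0$,
\[
\Big\|\sum_iF_i\Big\|_{p_1}\lesssim_\kappa s^{-\kappa}\Big(\sum_i\|F_i\|_{p_1}^2\Big)^{1/2}.
\]
\end{theorem}

\begin{lemma}\label{dec}
Let $U$ have a reduced phase and scale $R\ge K^2$, and let $I$ be a cube of side $\sim K^2$. If $\widehat g$ is supported in $\A$, then
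\begin{equation}\label{bern}
\|Ug\|_{L^\infty(I)}\lesssim\|Ug\|_{L^2(2I)}+\rap\|g\|_2 .
\end{equation}
Suppose that the $\widehat{g_i}$ are supported in $\A$, in caps of radius $O(1/K)$ with $\gtrsim1/K$ separated centers. Then for $2\le p_1\le q$,
\[
\Big\|\sum_iUg_i\Big\|_{L^{p_1}(I)}\lesssim K^\e\Big(\sum_i\|Ug_i\|_{L^{p_1}(2I)}^2\Big)^{1/2}+\rap\sum_i\|g_i\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\chi_I$ be a bump equal to $1$ on $I$ and supported in $2I$. We have
\[
\vp^R[z;\xi]=\vp^R[z_I;\xi]+(z-z_I)\cdot\Sigma(\xi)+e(z;\xi),
\]
where $z_I$ is the center of $I$ and $|\partial_z^\nu e|\lesssim K^{-2|\nu|}$ for $|\nu|\ge1$. So $\chi_Ie^{ie}$ is a bump at scale $K^2$, uniformly in $\xi$. Fix $\kappa>0$. It follows that $\chi_IUg=F+F'$, where $\widehat F$ is supported within $K^{-2+2\kappa}$ of $\Sigma(\operatorname{supp}\widehat g)$, and $F'$ has norm $\rap\|g\|_2$ in $L^2$ and in $L^\infty$.

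Bernstein's inequality for $F$ gives \eqref{bern}. For the second claim, group the caps into caps of radius $\sim K^{-1+\kappa}$. Apply Theorem \ref{BDthm} to the groups and Cauchy--Schwarz within each. The total loss is $K^{O(\kappa)}$, which is at most $K^\e$ for small $\kappa$.
\end{proof}

We iterate this lemma to get the weighted inequality used in Section \ref{s:two}.

\begin{theorem}\label{wdec}
Let $Q,r,g$ be as in Lemma \ref{wp}. Let $\mathbb S$ be a set of planks of $Q$, and $Y$ a set of cubes $B\subset Q$. Put $N(E)=\#\{B\in Y:B\subset E\}$. Then
\[
\sum_{B\in Y}\Big\|\sum_{T\in\mathbb S}Ug_T\Big\|_{L^\infty(B)}^2\lessapprox\sum_{T\in\mathbb S}N(T)^{\frac2{n+1}}e_T+\rap\|g\|_2^2 .
\]
\end{theorem}

\begin{proof}
We omit the errors $\rap\|g\|_2^2$. Let $J$ be the largest integer with $K^{2J+3}\le r$. For $1\le j\le J$, a \emph{cell of level $j$} is a dyadic cube $\sigma\subset\R^{n-1}$ of side $2^{-n}K^{-j}$, with center $\om_\sigma$. At level $0$ there is one cell, $\R^{n-1}$, with center $0$.

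Let $u_\sigma$ be the sum of $Ug_T$ over the planks $T(\theta,v)\in\mathbb S$ with $\om_\theta\in\sigma$. We ignore cells with $u_\sigma=0$. For $j\ge1$, the frequencies of $u_\sigma$ lie in the cap with center $\om_\sigma$ and radius $K^{-j}$. A \emph{$\sigma$-box} $\Box$ is the preimage under $\Phi_{\om_\sigma,K^{-j}}$ of a dyadic cube $I$ of side $K^2$, and $C\Box$ is the preimage of $CI$. For constants $C_0\ll C_1\ll\dotsb$, put
\[
D_j=\sum_{\sigma\text{ of level }j}\ \sum_{\sigma\text{-boxes }\Box}\|u_\sigma\|_{L^q(C_j\Box)}^2\,N(C_j\Box)^{\frac2{n+1}} .
\]
By \eqref{bern} and H\"older's inequality, the left side of the theorem is $\lesssim K^{O(1)}D_0$.

Let $\sigma$ have level $j<J$. Lemmas \ref{lorentz} and \ref{dec} give
\[
\|u_\sigma\|_{L^q(C_j\Box)}^2\lesssim K^{2\e}\sum_{\sigma'}\|u_{\sigma'}\|_{L^q(2C_j\Box)}^2,
\]
where $\sigma'$ runs over the cells of level $j+1$ in $\sigma$. Fix $\sigma'$. By \eqref{metric}, we can assign to each $\sigma$-box $\Box$ a $\sigma'$-box $\Box'$ with $2C_j\Box\subset C_{j+1}\Box'$. The sets $2C_j\Box$ have bounded overlap, and $\frac2q+\frac2{n+1}=1$. So H\"older's inequality gives
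\[
\sum_{\Box\text{ assigned to }\Box'}\|u_{\sigma'}\|_{L^q(2C_j\Box)}^2N(C_j\Box)^{\frac2{n+1}}\lesssim\|u_{\sigma'}\|_{L^q(C_{j+1}\Box')}^2N(C_{j+1}\Box')^{\frac2{n+1}} .
\]
Therefore $D_j\lesssim K^{2\e}D_{j+1}$, and $D_0\lessapprox D_J$.

Finally, let $\sigma$ have level $J$, and let $\Box^*=C_J\Box$ satisfy $N(\Box^*)>0$. By \eqref{metric}, $\Box^*$ has diameter $O(r/K)$, so $\Box^*\subset2Q$. For the same reason, $\pi_\theta$ varies by $O(K^2)$ on $\Box^*$ when $\om_\theta\in\sigma$. By Lemma \ref{wp}(c), only planks $T\supset\Box^*$ contribute to $u_\sigma$ on $\Box^*$. There are $\lesssim K^{O(1)}$ of these, and each has $N(\Box^*)\le N(T)$.

By the Jacobian in Lemma \ref{lorentz}, $|\Box^*|$ is comparable to $r^{\frac{n+1}2}$ up to $K^{O(1)}$, and $|T|\lesssim K^{O(1)}r^{\frac{n+1}2}$. So each plank contains $\lesssim K^{O(1)}$ of the sets $\Box^*$ belonging to its cell. Also
\[
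\|Ug_T\|_{L^q(\Box^*)}^2\lesssim r^{-\frac{n-1}2}|\Box^*|^{\frac2q}e_T\lesssim K^{O(1)}e_T .
\]
Hence $D_J\lesssim K^{O(1)}\sum_{T\in\mathbb S}N(T)^{\frac2{n+1}}e_T$.
\end{proof}

\end{document}
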